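\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{strat}{Strategy}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\CT{{\mathcal T}}
\def\CY{{\mathcal Y}}
\def\CZ{{\mathcal Z}}
\newcommand{\sg}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Unimodular Lorentzian Lattices and Telescopic Actions in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $n \geq 3$ each finitely presented group is the fundamental group of the quotient of hyperbolic $n$-space by a subgroup of finite index in $O^+(n,1;\ZZ)$. The proof has two parts. First, we prove that a subgroup of $O^+(n,1;\ZZ)$ defined by fixing at most four vectors modulo $2$ is generated by elements of finite order. This is done by applying Kneser's neighbour method to a graph on the vectors of norm $1$. Secondly, we map one of these subgroups onto a three-dimensional right-angled reflection group, with a kernel generated by torsion, and relate that reflection group to a two-dimensional example of Panov \& Petrunin.
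\end{abstract}

\maketitle

\section{Introduction}
Cofinite reflection groups on the hyperbolic space $\HH^n$ exist only in small dimensions. For Weyl groups of Lorentzian $\ZZ$-lattices the obstruction sits at the cusps, where a positive definite genus has to be totally-reflective. Esselmann \cite{ess96} used this to obtain the sharp bound $n \leq 21$, and Turkalj \cite{tur15} listed the totally-reflective genera in dimensions $3$ and $4$. Without arithmeticity the dimension is still bounded, by Prokhorov \cite{pro87} (see \cite{gz26} for recent work). The odd unimodular lattice $I_{n,1}$ is reflective precisely for $n \leq 19$, cf. \cite{cs99}, Chapter 28, and Borcherds \cite{bor87} described its isometry group for $n \leq 23$.

The quotient of $\HH^n$ by a reflection group is a polyhedron, so it is simply connected. One may therefore suspect that behind these bounds lies a restriction on the fundamental group of the topological space $\HH^n/\Lambda$, valid for all cofinite discrete groups $\Lambda$ once $n$ is large. In the survey \cite{bel16}, \S 1, the expectation is expressed that this group is never trivial for large $n$. In dimensions $3$ and $4$ there is no restriction: Panov \& Petrunin \cite{pp12} constructed cocompact groups whose subgroups of finite index realize all finitely presented groups, and called such actions \emph{telescopic}. We prove that for cofinite groups there is no restriction in any dimension beyond $2$.

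\begin{thm}\label{main}
Let $n \geq 3$ and let $G$ be a finitely presented group. Then there are subgroups $\Lambda \leqslant O^+(n,1;\ZZ)$ of arbitrarily large finite index with
\[
 \pi_1(\HH^n/\Lambda) \cong G.
\]
\end{thm}

For $n=2$ the statement fails, as the quotients are surfaces. Our groups are not cocompact, and the proof uses isotropic vectors throughout. The corresponding question for cocompact groups in large dimensions, cf. \cite{pp12}, \S 2, is not settled here.

\begin{strat} Theorem \ref{main} is proved in four steps.
\begin{itemize}
 \item[Step 1:] Join two vectors of norm $1$ in $I_{n,1}$ if their mirrors meet, possibly at infinity. We show that paths in this graph can be made to respect a few congruence conditions modulo $2$ (sections 3.1 and 3.2).
 \item[Step 2:] Consequently, paths can be transferred from a lattice to its $2$-neighbours. This forces the graph to be connected (section 3.3).
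 \item[Step 3:] We deduce that the stabilizer of any four vectors modulo $2$ is generated by elements of finite order (section 4).
 \item[Step 4:] One such stabilizer maps onto a reflection group of $\HH^3$ with a kernel generated by torsion, and this reflection group is telescopic (section 5).
\end{itemize}
\end{strat}

Several ingredients are classical. Neighbours were introduced by Kneser \cite{kne57}, who also used chains of roots to generate orthogonal groups of real Witt index at least $2$, cf. \cite{kne81}. The lemmata of section 2.2 are variants of standard facts around the theorems of Witt and Eichler. Keeping mirrors apart by congruence conditions, as in section 5.1, goes back to Millson \cite{mil76}.

\section{Background}
\subsection{Unimodular Lorentzian lattices}
We write $(x,y)$ for the bilinear form of a lattice and $x^2:=(x,x)$ for the norm. Throughout, $L$ is an odd unimodular lattice of signature $(n,1)$ with $n \geq 1$. By \cite{ser73}, Chapter V, it is isometric to $I_{n,1}$, so it has an orthogonal basis $e_0,\dots,e_n$ with $e_0^2=-1$ and $e_i^2=1$ for $i \geq 1$. Let $\Gamma=O^+(L)$ be the group of isometries preserving each half of the light cone. It is a cofinite discrete group on $\HH^n$. If $v^2 \in \{1,2\}$, the reflection $s_v$ belongs to $\Gamma$.

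For $n \geq 3$ let $\rho$ be the reflection in $e_0+e_1+e_2+e_3$, and let $\Delta \leqslant \Gamma$ be generated by $\rho$ and the signed permutations of $e_1,\dots,e_n$.

\begin{prop}[Vinberg \cite{vin72}, cf. \cite{cs99}, Chapter 28]\label{vinberg}
For $3 \leq n \leq 9$ we have $\Gamma=\Delta$. For $10 \leq n \leq 13$ the group $\Gamma$ is generated by $\Delta$ and $s_h$, where
\[
 h=\begin{cases} 3e_0+e_1+\dots+e_{10}, & n=10,\\ 3e_0+e_1+\dots+e_{11}, & n=11,12,13. \end{cases}
\]
\end{prop}

\begin{prop}[Tartakowsky, cf. \cite{hkk78}]\label{tart}
A positive definite integral lattice of rank at least $5$ represents every sufficiently large integer that it represents over all $\ZZ_p$.
\end{prop}

\subsection{Reduction modulo 2}
The space $V:=L/2L$ carries a nondegenerate bilinear form with values in $\FF_2$ and the function $q(x):=x^2 \bmod 4$, which satisfies
\[
 q(x+z)=q(x)+q(z)+2(x,z).
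\]
Elements of $V$ are called \emph{classes}. A vector and its class are denoted by the same letter, and $\sg{\dots}$ is the span in $V$. The \emph{characteristic class} $c$ is defined by $(c,x) \equiv x^2 \bmod 2$ for all $x$. For another unimodular lattice $M$ we write $c_M$, which is $0$ if $M$ is even.

A \emph{unit vector} is a vector $r$ with $r^2=1$. It splits $L=\ZZ r \perp r^\perp$, and $s_r$ acts trivially on $V$. We call $r$ \emph{ordinary} if its class is not $c$, that is, if $r^\perp$ is odd. For $n \geq 2$ this means $r^\perp \cong I_{n-1,1}$, so $\Gamma$ is transitive on the ordinary unit vectors.

For any group $A$, let $\Tor(A)$ be the subgroup generated by its elements of finite order.

\begin{defn}
A \emph{level} is a subspace $U \subseteq V$ containing $c$. We set
\[
 \Gamma_U:=\{g \in \Gamma \mid gu=u \text{ for all } u \in U\}, \qquad N_U:=\Tor(\Gamma_U), \qquad \Gamma(2):=\Gamma_V.
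\]
The \emph{type} of a vector or class $x$ is the linear form $(x,\cdot):U \to \FF_2$.
\end{defn}

Let $r$ be an ordinary unit vector and $M=r^\perp$. The orthogonal projection $U^r$ of $U$ to $M/2M$ is a level of $M$, and the stabilizer of $r$ in $\Gamma_U$ is the group $\Gamma_{U^r}$ of $M$. The projection $U \to U^r$ is an isomorphism if $r \notin U$, and lowers the dimension by one otherwise.

\begin{lem}\label{lift}
Let $M$ be an odd or even unimodular lattice of signature $(m,1)$, $m \geq 1$. Let $x \in M/2M$ be different from $0$ and $c_M$, and let $k \equiv q(x) \bmod 4$. Then $x$ contains a primitive vector of norm $k$.
\end{lem}
\begin{proof}
The classes of isotropic vectors span $c_M^\perp$. If $M$ is odd, take the $e_0+e_i$. If $M$ is even, it splits off a hyperbolic plane with isotropic basis $v,w$, $(v,w)=1$, and we take $v$ and all $w+z-\frac12 z^2v$ with $z \perp v,w$. Hence there is a primitive isotropic $v$ with $(x,v)$ odd. Choose $y$ in the class $x$ with $(y,v)=1$. The vectors $y+2jv$ are primitive of norm $y^2+4j$.
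\end{proof}

Let $v \in L$ be primitive and isotropic, and let $y \in L$ be orthogonal to $v$ with $y^2$ even. The \emph{Eichler transformation}
\[
 T_{v,y}: x \longmapsto x+(x,v)y-(x,y)v-\tfrac12 y^2(x,v)v
\]
lies in $\Gamma$, depends on $y$ only modulo $v$, and satisfies $T_{v,y}T_{v,y'}=T_{v,y+y'}$. If $4 \mid y^2$, its action on $V$ is symmetric in the classes of $v$ and $y$.

\begin{lem}\label{eichler}
If the classes of $v$ and $y$ lie in $U^\perp$, then $T_{v,y} \in N_U$.
\end{lem}
\begin{proof}
Clearly $T:=T_{v,y} \in \Gamma_U$. Choose $w \in L$ with $(v,w)=1$. Then $L=(\ZZ v+\ZZ w) \perp K$, and we may assume $y \in K$. The map $\iota$ which is $1$ on the first summand and $-1$ on $K$ lies in $\Gamma(2)$, and $\iota T \iota=T^{-1}$. So $T$ is the product of $T\iota$ and $\iota$, both of order at most $2$.
\end{proof}

\begin{lem}\label{witt} Let $U$ be a level.
\begin{itemize}
 \item[(a)] Two classes $x,x' \notin U$ of the same type with $q(x)=q(x')$ are equivalent under $N_U$.
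 \item[(b)] Every isometry of $(V,q)$ fixing $U$ pointwise is induced by an element of $N_U$. In particular $\Gamma_U=N_U\,\Gamma(2)$.
 \item[(c)] Let $n \geq 2$. Two ordinary unit vectors of the same class are equivalent under $\Gamma(2)$. Two unit vectors outside $U$ of the same type are equivalent under $\Gamma_U$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $z:=x+x' \neq 0$. Then $z \in U^\perp$ and $q(z)=2(x,z)$.

Assume $(x,z)=1$. If $z \neq c$, it contains a vector of norm $2$ by Lemma \ref{lift}. The corresponding reflection lies in $N_U$ and maps $x$ to $x'$. If $z=c$, then $n-1 \equiv 2 \bmod 4$, so $L$ is the orthogonal sum of $I_{3,1}$ or $I_{7,1}$ and an even lattice. In the first case $c$ contains the vector $e_0+e_1+e_2+e_3$ of norm $2$. In the second it contains $p=3e_0+e_1+\dots+e_7$ of norm $-2$, and we use the involution $-s_p \in \Gamma$.

Assume $(x,z)=0$. As $x \notin U+\sg{z}$, there is a class $y \in (U+\sg{z})^\perp$ with $(x,y)=1$. If $q(y)=2$, apply the previous case to $x,x+y$ and to $x+y,x'$. Otherwise $q(y)=q(z)=0$. One of the two distinct nonzero classes $y,z$ is not $c$ and contains a primitive isotropic vector. The other one contains a vector orthogonal to it. The associated Eichler transformation lies in $N_U$ and maps $x$ to $x+(x,z)y+(x,y)z=x'$.

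(b) Use descending induction on $U$. Given the isometry $g$ and a class $x \notin U$, part (a) provides $\nu \in N_U$ such that $\nu^{-1}g$ fixes $U+\sg{x}$ pointwise.

(c) Let $r,r'$ be ordinary and of the same class, and choose $g \in \Gamma$ with $gr=r'$. By (b), applied to $r^\perp$, some $g_1 \in \Gamma$ fixes $r$ and acts on $V$ like $g$. Then $gg_1^{-1} \in \Gamma(2)$ maps $r$ to $r'$. Together with (a) this gives the second assertion.
\end{proof}

\begin{lem}\label{room}
Let $E$ be a level and $\lambda:E \to \FF_2$ a linear form with $\lambda(c)=1$. Assume that $2\dim E \leq n-2$, or that $2\dim E \leq n$ and $\lambda$ vanishes on a class of odd norm. Then there is a class $x \notin E$ with $q(x)=1$ and $(x,\cdot)=\lambda$ on $E$.
\end{lem}
\begin{proof}
The first case reduces to the second by adjoining to $E$ a class of odd norm. So let $d:=\dim E \leq n/2$, and let $w \in E$ have odd norm and $\lambda(w)=0$. The space $E^\perp$ is alternating of dimension at least $d+1$, with radical $R=E \cap E^\perp$. A complement $S$ of $R$ in $E^\perp$ is nondegenerate, of even dimension at least $2$.

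Choose $x_0$ with $(x_0,\cdot)=\lambda$ on $E$. On $x_0+S$ the function $\frac12(q-1)$ is a quadratic polynomial over $\FF_2$ with nondegenerate polar form. Hence it has a zero, and at least six zeros if $\dim S \geq 4$. At most one point $x_1$ of $x_0+S$ lies in $E$. If there is such a point, then $x_1$ and $w$ span a nondegenerate plane in $E$. Thus $\dim R \leq d-2$ and $\dim S \geq 4$. In either case there is a zero outside $E$.
\end{proof}

\subsection{Telescopic groups}
An element of a discrete group $\Lambda$ on $\HH^n$ has a fixed point iff it has finite order. Thus Armstrong's theorem \cite{arm68} gives
\begin{equation}\label{armstrong}
 \pi_1(\HH^n/\Lambda) \cong \Lambda/\Tor(\Lambda).
\end{equation}

\begin{defn}\
\begin{itemize}
 \item[a)] A group $A$ is \emph{telescopic} if every finitely presented group is isomorphic to $A'/\Tor(A')$ for some subgroup $A' \leqslant A$ of finite index.
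 \item[b)] An epimorphism $\psi:A \to B$ is \emph{tame} if its kernel is generated by elements of finite order, and every element of finite order in $B$ has a pre-image of finite order.
\end{itemize}
\end{defn}

\begin{lem}\label{tame}
If a subgroup of finite index in $A$ has a tame epimorphism $\psi$ onto a telescopic group $B$, then $A$ is telescopic.
\end{lem}
\begin{proof}
For $B' \leqslant B$ put $A':=\psi^{-1}(B')$. Then $\Tor(A')$ contains $\ker \psi$ and maps onto $\Tor(B')$. Hence $A'/\Tor(A') \cong B'/\Tor(B')$.
\end{proof}

Let $Y$ be the real projective plane with two discs attached along two distinct lines. It has four open $2$-cells. Mark three points in each of them as branch points of order $2$. Let $X \to Y$ be the universal cover with this branching, and $\Pi$ its deck group.

\begin{prop}[\cite{pp12}, \S 1 and \S 3]\label{pp}
The group $\Pi$ is telescopic. Each of its elements of finite order has a fixed point in $X$.
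\end{prop}

\section{The graph of unit vectors}
This section contains steps 1 and 2 of the strategy. From now on $n \geq 3$.

Two unit vectors $r,s$ are \emph{adjacent} if $|(r,s)| \leq 1$. Then either $r \perp s$, or $\pm s=r+kv$ with $k \geq 0$ and a primitive isotropic vector $v \perp r$. The pair is \emph{elementary} if $r \perp s$ or if $s-r$ is primitive and isotropic. We note that
\begin{equation}\label{twostep}
 s_r(r)=-r, \qquad s_{r+v}(r)=-(r+2v),
\end{equation}
and that $t$ is adjacent to $s_r(t)$ whenever it is adjacent to $r$. A map on a set of unit vectors is \emph{locally constant} if it takes equal values on adjacent vectors. The set is connected iff all such maps are constant.

\begin{defn}
Let $U$ be a level and $\tau$ a linear form on $U$ with $\tau(c)=1$. We denote by $\CZ(U)$ the set of unit vectors whose class is not in $U$, and by $\CZ(U,\tau)$ the subset of those of type $\tau$. For a class $u \neq 0$ we set
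\[
 \CZ_u:=\{t \in L \mid t^2=1,\ (t,u) \text{ odd, the class of $t$ is neither $c$ nor $u$}\}.
\]
\end{defn}
The sets $\CZ_u$ are exactly the sets $\CZ(U,\tau)$ with $\dim U \leq 2$: take $U=\sg{c,u}$ and $\tau(u)=1$. The set $\CZ:=\CZ_c$ consists of all ordinary unit vectors.

\subsection{Small dimensions}
Let $\Sigma$ be the set of the ordinary unit vectors $\pm e_i$ and $\pm e_0 \pm e_i \pm e_j$, where $i,j \geq 1$ and $i \neq j$.

\begin{lem}\label{frames}
Let $f$ be a map on $\CZ_u$ such that $f(t)=f(t')$ whenever $t \perp t'$, and whenever $t'=s_r(t)$ for a unit vector $r$ adjacent to $t$. Then for each $g \in \Gamma$ the set $\CZ_u \cap g\Delta\Sigma$ is nonempty, and $f$ is constant on it. In particular, $\CZ_u$ is connected for $3 \leq n \leq 9$.
\end{lem}
\begin{proof}
Signed permutations preserve $\Sigma$, and $g^{-1}\CZ_u=\CZ_{g^{-1}u}$. So it suffices to show, for all $u$ and $f$, that $f$ is constant on $\CZ_u \cap \Sigma$ and that $\CZ_u \cap \Sigma \cap \rho\Sigma \neq \emptyset$.

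Sign changes do not affect $f$, so we only have to consider the vectors $e_i$ and $w_{ij}:=e_0+e_i+e_j$. The set $\Sigma \cap \rho\Sigma$ contains all $e_i$ with $i \geq 1$, and all $w_{ij}$ with $j \leq 3$. Two different $w_{ij}$ with a common index are orthogonal.

If $u=e_0$, the vectors in question which lie in $\CZ_u$ are all the $w_{ij}$. If $u=e_i$ with $i \geq 1$, they are the $w_{ij}$ with $j \neq i$. In these two cases both claims follow. In the remaining case the set $I:=\{k \geq 1 \mid (u,e_k)=1\}$ is nonempty, and the pairwise orthogonal vectors $e_k$, $k \in I$, lie in $\CZ_u$. Each $w_{ij} \in \CZ_u$ is orthogonal to one of them. Indeed, $I \subseteq \{i,j\}$ and $(u,w_{ij})=1$ would force $u \in \{e_i,e_j,w_{ij}\}$.

For $n \leq 9$ we have $\Delta\Sigma=\Gamma\Sigma=\CZ$ by Proposition \ref{vinberg}, which gives the last assertion.
\end{proof}

\subsection{Extending locally constant maps}
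The following lemma is the reason for admitting mirrors that meet only at infinity.

\begin{lem}\label{common}
Let $r,s$ be an elementary pair and $x \notin \sg{c,r,s}$ a class with $q(x)=1$ and $(x,r)=1$. Then $x$ contains a unit vector adjacent to both $r$ and $s$.
\end{lem}
\begin{proof}
Let $r \perp s$, and let $P$ be their orthogonal complement. Write $x=r+\varepsilon s+x_P$ with $\varepsilon \in \{0,1\}$. Since $x_P \neq 0,c_P$, it contains a vector $y$ of norm $-\varepsilon$ by Lemma \ref{lift}. Take $r+\varepsilon s+y$.

Now let $s=r+v$ and $M=r^\perp$. Write $x=r+x_M$, so that $q(x_M)=0$. It suffices to find an isotropic $y$ in the class $x_M$ with $(y,v) \in \{-1,-2\}$, for then we can take $r+y$. As $v$ is primitive, some $y$ in this class has $(y,v) \in \{-1,-2\}$. Adding multiples of $2v$ changes $y^2$ by arbitrary multiples of $4(y,v)$. We are done unless $(y,v)=-2$ and $y^2 \equiv 4 \bmod 8$. In that case use $x_M+c_M \notin \sg{v}$ to find $w \in M$ with $(w,v)=0$ and $(y,w)+w^2$ odd. Then $y+2w$ has norm divisible by $8$ and can replace $y$.
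\end{proof}

\begin{lem}\label{extend}
Let $n \geq 2\dim U+4$, and let $(\CT,\CY)$ be one of the two pairs
\[
 \bigl(\CZ(U,\tau),\CZ(U)\bigr), \qquad \bigl(\CZ(U),\CZ\bigr).
\]
For $r \in \CY$ put $\CT_r:=\{t \in \CT \mid t \perp r,\ t \notin U+\sg{r}\}$. Let $\kappa$ be a locally constant map on $\CT$ which is constant on $\CT_r$ for each $r \in \CY \setminus \CT$. Then $\kappa$ extends to a locally constant map on $\CY$.
\end{lem}
\begin{proof}
Let $r \in \CY$. Call a linear form $\lambda$ on $U+\sg{r}$ suitable if $\lambda|_U=\tau$ (for the first pair) or $\lambda(c)=1$ (for the second). A unit vector outside $U$ which induces a suitable form lies in $\CT$. Since $r \notin U$, resp. $r \notin \sg{c}$, there are suitable forms with either value at $r$. Taking $\lambda(r)=0$, we see from Lemma \ref{room} and Lemma \ref{lift} that $\CT_r \neq \emptyset$. Define $f(r)$ as the value of $\kappa$ on $\CT_r$. For $r \in \CT$ this value is $\kappa(r)$, so $f$ extends $\kappa$. We make two observations.

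(i) \emph{If a unit vector $s$ forms an elementary pair with $r$, then some $t \in \CT$ outside $U+\sg{r,s}$ is adjacent to $r$ and $s$. If $s \notin U+\sg{r}$, one can take $t \in \CT_r$.}

If $s \in U+\sg{r}$, apply Lemma \ref{room} to a suitable form with $\lambda(r)=1$, and then Lemma \ref{common}. Otherwise extend a suitable form with $\lambda(r)=0$ by $\lambda(s)=1$. Apply Lemma \ref{room}, and then Lemma \ref{common} with $r$ and $s$ interchanged. The resulting $t$ is adjacent to $r$ with $(t,r)$ even, so $t \perp r$.

(ii) \emph{If $t \in \CT$ is adjacent to $r$ and $t \notin U+\sg{r}$, then $\kappa(t)=f(r)$.}

This is clear for $t \perp r$. Otherwise $\pm t=r+kv$ with $k$ odd. The vector $r+v$ has the class of $t$ and is adjacent to $t$. By (i) it is also adjacent to a vector of $\CT_r$.

From (i) and (ii) we get $f(r)=f(s)$ for each elementary pair in $\CY$. Clearly $f(-r)=f(r)$. It remains to show that $f(r)=f(r+2v)$ for a primitive isotropic $v \perp r$. Take $t$ as in (i) for $s=r+v$, and let $\sigma$ be the reflection in $r+v$. Then $\sigma t$ has the class of $t$ and is adjacent to both $t$ and $\sigma r$. So (ii) and \eqref{twostep} give $f(r)=\kappa(t)=\kappa(\sigma t)=f(\sigma r)=f(r+2v)$.
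\end{proof}

The sets $\CT_r$ for $r \in \CY \setminus \CT$ are of the same kind as $\CT$, one dimension lower. For the first pair, $\CT_r$ is the set $\CZ(U^r,\tau)$ of the lattice $r^\perp$, where $U^r$ is identified with $U$. For the second pair it is the set $\CZ(U^r)$ of $r^\perp$, and $\dim U^r=\dim U-1$.

\begin{lem}\label{bypass}
Assume that the set $\CZ$ of $I_{m,1}$ is connected for $3 \leq m<n$, and let $n \geq 2\dim U+4$. Then every locally constant map on $\CZ(U)$ extends to a locally constant map on $\CZ$.
\end{lem}
\begin{proof}
We use induction on $\dim U$, the case $\dim U=1$ being trivial. Let $r \in \CZ \setminus \CZ(U)$. A locally constant map on the set $\CZ(U^r)$ of $r^\perp$ extends to all ordinary unit vectors of $r^\perp$ by induction, and is therefore constant. So Lemma \ref{extend} applies.
\end{proof}

\subsection{From a lattice to its neighbours}

\begin{thm}\label{connected}
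For all $n \geq 3$ and $u \neq 0$ the set $\CZ_u$ is connected. In particular, $\CZ$ is connected.
\end{thm}
\begin{proof}
By Lemma \ref{frames} we may assume that $n \geq 10$ and that the theorem holds in smaller dimensions. Let $U=\sg{c,u}$. The sets $\CT_r$ belonging to the pair $(\CZ_u,\CZ(U))$ are connected by induction. By Lemma \ref{extend} and Lemma \ref{bypass}, every locally constant map on $\CZ_u$ extends to $\CZ$. In other words,
\begin{equation}\label{avoid}
 \text{two vectors of $\CZ_u$ which are joined in $\CZ$ are joined in $\CZ_u$.}
\end{equation}
So it suffices to join two given vectors $r,s \in \CZ$ in $\CZ$.

If $(r,s)$ is odd, then $c \notin \sg{r,s}$. By Lemma \ref{room} and Lemma \ref{lift} some ordinary unit vector has even product with both. Hence we may assume that $(r,s)$ is even and nonzero. The plane spanned by $r,s$ has odd, negative determinant. Its orthogonal complement $K$ in $L$ is positive definite of rank $n-1 \geq 9$, and $K^{\#}/K$ is a group of odd order with at most two generators.

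For odd $p$, the lattice $K \otimes \ZZ_p$ has a unimodular summand of rank at least $3$ and represents all of $\ZZ_p$. The lattice $K \otimes \ZZ_2$ is unimodular and isotropic. It contains $v,w$ with $v^2=0$ and $(v,w)=1$, so the vectors $2w+jv$ represent all of $4\ZZ_2$. By Proposition \ref{tart}, $K$ represents a power of $4$. Thus there are $t \in K \otimes \QQ$ and $m \geq 0$ with $t^2=1$ and $2^mt \in L$.

We show by induction on $m$ that $r$ and $s$ are joined by ordinary unit vectors in \emph{every} unimodular lattice on $L \otimes \QQ$ containing $r$, $s$ and $2^mt$. Such a lattice is odd, and we again call it $L$. For $m=0$ we have the path $r,t,s$. Its members are ordinary, since each is orthogonal to a unit vector.

Let $m \geq 1$ and $y:=2^mt$. We may assume $y \notin 2L$. Form the neighbour
\[
 L':=L_0+\ZZ\tfrac{y}{2}, \qquad \text{where } L_0:=\{x \in L \mid (x,y) \text{ is even}\}.
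\]
It is unimodular and contains $r$, $s$ and $2^{m-1}t$. By induction, $r$ and $s$ are joined by ordinary unit vectors of $L'$.

The sublattice $L_0$ has index $2$ in $L'$, so it is the kernel of $(\ell,\cdot)$ for some $\ell \in L'/2L'$. Put $u:=\ell+c_{L'}$. A unit vector of $L'$ lies in $L_0$ iff its product with $u$ is odd. This holds for $r$ and $s$, so $u \neq 0$. As $(r,s)$ is even, neither of them has class $u$ or $c_{L'}$. By \eqref{avoid}, applied to $L'$, they are joined in the set $\CZ_u$ of $L'$.

This path lies in $L_0 \subseteq L$. If one of its members $z$ were characteristic in $L$, then $z+c_{L'}$ would have even product with all of $L_0$. The class of $z$ in $L'/2L'$ would then be $c_{L'}$ or $u$, which is excluded. So the path consists of ordinary unit vectors of $L$.
\end{proof}

\section{Congruence subgroups generated by torsion}
We turn to step 3.

\begin{thm}\label{torsion}
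Let $n \geq 3$ and let $U$ be a level with $\dim U \leq 5$. Then $\Gamma_U$ is generated by elements of finite order.
\end{thm}

Let $C \leqslant \Delta$ be generated by $\rho$ and the permutations of $e_1,\dots,e_n$. It fixes the vector $3e_0+e_1+\dots+e_n$ of norm $n-9$, so it is finite for $n \leq 8$. The reflections in unit vectors generate a normal subgroup $W \leqslant \Gamma(2)$ of $\Gamma$. For $n \leq 8$ we have $\Gamma=WC$ by Proposition \ref{vinberg}. Hence $\Gamma_U=W(C \cap \Gamma_U)$, which proves the theorem in these dimensions.

For $n \geq 9$ we use induction on $n$. Applied to $r^\perp$ and $U^r$, the induction hypothesis says:
\begin{equation}\label{stab}
 \text{the stabilizer in $\Gamma_U$ of an ordinary unit vector $r$ is contained in $N_U$.}
\end{equation}
Lemma \ref{extend} is available for all our levels only if $n \geq 14$, so the smaller dimensions need a separate argument.

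\subsection{Dimensions 9 to 13}
We first deal with the generator $s_h$ of Proposition \ref{vinberg}.

\begin{lem}\label{extra}
Let $10 \leq n \leq 13$ and let $E$ be a level with $\dim E \leq 5$. Then the coset $s_h\Delta$ meets $N_E \cap \Gamma(2)$.
\end{lem}
\begin{proof}
For $n=10$ take $s_h$ itself. For $n=12,13$ project $E$ to the coordinate summand $I_{11,1}$, and extend the element found there by the identity. So let $n=11$. Then $q(c)=2$, and $C$ commutes with $s_h$. Put
\[
 v:=3e_0+e_1+\dots+e_9, \qquad p:=e_{10}+e_{11}, \qquad p':=e_1-e_2, \qquad y:=-p-p'.
\]
We have $h=v+p$, and a direct calculation gives $T_{v,-p}=s_hs_p$. The transformation $T_{v,-p'}$ belongs to $O^+(I_{9,1})$, hence to $\Delta$. Therefore
\[
 \nu_1:=T_{v,y} \in s_h\Delta.
\]
The vector $v':=2e_0+e_1+e_2+e_{10}+e_{11}$ is isotropic and has the class of $y$. The vector $y':=v+4e_1$ is orthogonal to $v'$ and has the class of $v$. So $\nu_2:=T_{v',y'}$ acts on $V$ like $\nu_1$.

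Moreover $\nu_2 \in \Delta$. Indeed, permutations and $\rho$ move $v'$ to $e_0+e_1$. The Eichler transformations at $e_0+e_1$ are generated by the $T_{e_0+e_1,\,e_i \pm e_j}$ with $2 \leq i<j$. Each of these comes from a coordinate summand $I_{3,1}$ and thus lies in $\Delta$.

It follows that $s_h$ acts on $V$ like an element of $\Delta$. Hence $\Gamma$, $\Delta$ and $C$ induce the same group on $V$. This group is transitive on the planes on which $q$ vanishes: apply Lemma \ref{witt} (a) to one basis vector after the other, noting that such a plane does not contain $c$.

The classes of $v$ and $y$ span a plane of this kind. Another one lies in $E^\perp$, since $\frac12 q$ is a quadratic form over $\FF_2$ on this space of dimension at least $7$. Choose $g \in C$ with $g\sg{v,y} \subseteq E^\perp$. By Lemma \ref{eichler}, both $g\nu_1g^{-1}$ and $g\nu_2g^{-1}$ lie in $N_E$. So $g\nu_1\nu_2^{-1}g^{-1}$ lies in $N_E \cap \Gamma(2)$ and in $gs_h\Delta g^{-1}=s_h\Delta$.
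\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion} for $9 \leq n \leq 13$]
Let $a$ be the class of an ordinary unit vector, and $u:=a+c$. For $r \in \CZ_u$ the class $a$ lies in $r^\perp/2r^\perp$ and is not characteristic there. By Lemma \ref{lift}, Lemma \ref{witt} (c) and \eqref{stab}, there are unit vectors of class $a$ in $r^\perp$, and they all lie in one $N_U$-orbit. Call this orbit $f(r)$. Then
\begin{equation}\label{inv}
 f(\nu r)=f(r) \qquad \text{for all } \nu \in N_U \cap \Gamma(2).
\end{equation}

Let $r,r' \in \CZ_u$ be orthogonal, with orthogonal complement $P$. Since $a \in P/2P$, we have $P \cong I_{n-2,1}$. We claim that $P$ contains a unit vector of class $a$, so that $f(r)=f(r')$. For $a \neq c_P$ this is Lemma \ref{lift}. If $a=c_P$, then $n-3 \equiv 1 \bmod 4$. So $n=12$, and $I_{10,1}$ contains the characteristic unit vector $3e_0+e_1+\dots+e_{10}$.

By Lemma \ref{frames}, $f$ has a constant value $F(g)$ on $\CZ_u \cap g\Delta\Sigma$ for each $g \in \Gamma$. Clearly $F(g\delta)=F(g)$ for $\delta \in \Delta$. If $n \geq 10$, take $\gamma \in s_h\Delta$ as in Lemma \ref{extra} for the level $g^{-1}U$. Then $g\gamma g^{-1} \in N_U \cap \Gamma(2)$, and \eqref{inv} gives $F(gs_h)=F(g\gamma)=F(g)$. By Proposition \ref{vinberg}, $F$ is constant, and hence so is $f$.

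Now fix $r \in \CZ_u$ and a unit vector $t \perp r$ of class $a$. For $g \in \Gamma(2)$ we obtain $N_U\,gt=f(gr)=f(r)=N_U\,t$, so $g \in N_U$ by \eqref{stab}. Lemma \ref{witt} (b) gives $\Gamma_U=N_U$.
\end{proof}

\subsection{From dimension 14 on}

\begin{proof}[Proof of Theorem \ref{torsion} for $n \geq 14$]
Choose $\tau$ such that $\CT:=\CZ(U,\tau)$ is nonempty. For $t \in \CT$ let $\kappa(t)$ be its $N_U$-orbit. We show that $\kappa$ is locally constant.

If $t,t' \in \CT$ are orthogonal, then $t-t'$ has norm $2$ and its class lies in $U^\perp$. The reflection $s_{t-t'} \in N_U$ interchanges $t$ and $t'$. By \eqref{twostep} it remains to consider $t'=t+v$ with $v$ primitive and isotropic. The class of $v$ lies in $U^\perp$, and $t \notin U+\sg{v}$ because $t,t' \notin U$. So some class in $(U+\sg{v})^\perp$ has odd product with $t$. It contains a vector $y$ with $(y,v)=0$ and $(y,t)=-1$, and $y^2$ is even as $c \in U$. Then $T_{v,y}(t)=t'$, and $T_{v,y} \in N_U$ by Lemma \ref{eichler}.

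For $r \in \CZ(U)$, the stabilizer of $r$ in $\Gamma_U$ is transitive on $\CT_r$ by Lemma \ref{witt} (c), applied to $r^\perp$. So $\kappa$ is constant on $\CT_r$ by \eqref{stab}. By Lemma \ref{extend} and Lemma \ref{bypass}, $\kappa$ extends to a locally constant map on $\CZ$, and by Theorem \ref{connected} it is constant. Thus $N_U$ is transitive on the $\Gamma_U$-invariant set $\CT$. Together with \eqref{stab} this yields $\Gamma_U=N_U$.
\end{proof}

\section{Hyperbolic reflection groups and telescopic actions}
In the upper half-space model of $\HH^3$, consider the polyhedron over the square $[0,1]^2$ which lies outside the unit hemispheres centred at $(0,0)$ and $(1,1)$. It is right-angled and of finite volume, cf. \cite{pv05}. Let $B$ be its reflection group. This is the right-angled Coxeter group on six generators whose commuting pairs are the edges of a triangular prism. We show that $\Gamma$ is telescopic if $B$ is, and then that $B$ is telescopic.

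\subsection{From dimension $n$ to dimension 3}

\begin{thm}\label{retract}
Let $n \geq 3$ and $U:=\sg{e_0,e_1,e_2,e_3,c}$. Then there is a tame epimorphism $\Gamma_U \to B$.
\end{thm}
\begin{proof}
The six ordinary unit vectors
\begin{equation}\label{six}
 e_1, \quad e_2, \quad e_3, \quad e_0+e_2+e_3, \quad e_0+e_1+e_3, \quad e_0+e_1+e_2
\end{equation}
lie in six different classes of $U$. Any two of them are orthogonal or have odd product, and the orthogonal pairs form a triangular prism. We identify the six classes with the generators of $B$ accordingly.

Let $R$ be the set of all unit vectors in these classes. The reflections $s_r$, $r \in R$, generate a normal subgroup $W_R \leqslant \Gamma(2)$ of $\Gamma_U$, whose mirrors are the hyperplanes orthogonal to the vectors of $R$. Let $P$ be a chamber of $W_R$ and $H$ its stabilizer in $\Gamma_U$. Then $\Gamma_U=W_R \rtimes H$. Distinct mirrors are orthogonal or disjoint, so $W_R$ is the right-angled Coxeter group on the (possibly infinitely many) walls of $P$.

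Send the reflection in each wall to the generator of $B$ given by its class. Orthogonal walls go to commuting generators, and $H$ preserves the six classes. So we obtain a homomorphism $\varphi:\Gamma_U \to B$ which is trivial on $H$. We need two facts.

First, pairwise orthogonal vectors from \eqref{six} define walls of a common chamber, since no further mirror contains the intersection of their mirrors. An element of $W_R$ moves this chamber to $P$ without changing classes. So every set of commuting generators of $B$ lifts to a set of commuting wall reflections. In particular $\varphi$ is onto. Every element of finite order in $B$ is conjugate to a product of commuting generators, and hence has a pre-image of finite order.

Secondly, let $r,r'$ define walls of $P$ of the same class. By Lemma \ref{witt} (c) we have $r'=wgr$ with $w \in W_R$ and $g \in H$. The generators $s_{r'}$ and $s_{gr}$ of $W_R$ are conjugate in $W_R$, so they are equal, as one sees in the abelianization. Thus $s_{r'}=gs_rg^{-1}$.

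By these two facts, the quotient of $\Gamma_U$ by the normal closure of $H$ is generated by six elements which satisfy the relations of $B$ and map to its generators. Hence this normal closure is $\ker\varphi$. Finally, $H \cong \Gamma_U/W_R$ is generated by elements of finite order by Theorem \ref{torsion}. So the same holds for $\ker\varphi$.
\end{proof}

\subsection{From dimension 3 to dimension 2}
Let $D$ be the right-angled Coxeter group on the generators $\alpha,\beta,t_1,\dots,t_8$ in which the commuting pairs are
\begin{equation}\label{rel}
 \{\alpha,\beta\}, \quad \{t_i,t_{i+1}\}\ (1 \leq i \leq 7), \quad \{\alpha,t_i\}\ (i=1,2,3,8), \quad \{\beta,t_i\}\ (i=1,6,7,8).
\end{equation}

\begin{lem}\label{embed}
The group $\Pi$ of Proposition \ref{pp} embeds in $D$ with index $4$. Each nontrivial element of finite order in $\Pi$ is conjugate in $D$ to $\alpha\beta t_1$, to $\alpha\beta t_8$ or to some $t_it_{i+1}$.
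\end{lem}
\begin{proof}
We use the double cover of $Y$ from \cite{pp12}, \S 4. In $\RR^3 \cup \{\infty\}$, with coordinates $x,y,z$, let $Y_2$ be the union of the unit sphere, the part of the plane $x=0$ inside it, and the part of the plane $y=0$ outside it (including $\infty$). Then $Y=Y_2/\{\pm 1\}$.

Consider the path which runs from $0$ along the $y$-axis to $(0,1,0)$, along a quarter of the equator to $(1,0,0)$, and along the $x$-axis to $\infty$. Mark two, three and two interior points on these three pieces, together with their images under the group $J$ of sign changes of the coordinates. The images of the marked points and of $0,\infty$ give three points in each open $2$-cell of $Y$. We take these as the branch points. Then $X$ is the universal cover of $Y_2$ with branching of order $2$ at the marked points.

The group $\tilde J$ of all lifts of elements of $J$ to $X$ contains $\Pi$, the group of lifts of $\pm 1$, with index $4$. The part of $Y_2$ in the octant $x,y,z \geq 0$ lifts to a strict fundamental domain for $\tilde J$. Let $\alpha$ and $\beta$ be the lifted reflections which fix its connected subsets $x=0$ and $y=0$. Its subset $z=0$ is the above path. The marked points cut it into eight arcs, which are fixed by lifted reflections $t_1,\dots,t_8$, numbered from $0$ to $\infty$.

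The stabilizer of a point of the domain is the elementary abelian group having as a basis those of the ten reflections that fix the point. The pairs of reflections with a common fixed point in the domain are those in \eqref{rel}. Since $X$ is simply connected, $\tilde J$ is the direct limit of these stabilizers, cf. \cite{bh99}, II.12.21. So $\tilde J \cong D$. A nontrivial element of finite order in $\Pi$ fixes a point over a branch point of $Y$, which gives the stated list.
\end{proof}

\begin{thm}\label{prism}
For each $m \geq 7$ the group $B$ has a telescopic subgroup of index $m^2$.
\end{thm}
\begin{proof}
By reflecting the polyhedron of $B$ in its vertical walls we obtain a right-angled polyhedron over $[0,m]^2$. Its reflection group $B_m$ has index $m^2$ in $B$. The walls are the four vertical sides and the unit hemispheres centred at the integer points $(i,j)$ of the square with $i+j$ even. Two walls are orthogonal in exactly the following cases: two consecutive sides, a side and a hemisphere centred on it, and two hemispheres whose centres differ by $(\pm 1,\pm 1)$.

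Give the label $\alpha$ to the sides $i=0$ and $j=m$, and the label $\beta$ to the sides $j=0$ and $i=m$. Label hemispheres according to their centres:
\[
\begin{array}{c|l||c|l}
 t_1 & (0,0) & t_8 & (m,m)\\
 t_2 & (1,1),\ (0,2) & t_7 & (m-1,m-1),\ (m,m-2)\\
 t_3 & (2,2),\ (1,3),\ (0,4) & t_6 & (m-2,m-2),\ (m-1,m-3),\ (m,m-4)\\
 t_4 & (i,i),\ 3 \leq i \leq m-4 & t_5 & (m-3,m-3)
\end{array}
\]
The walls with a given label are connected by chains of orthogonal walls with that label. Two different labels occur on a pair of orthogonal walls iff they form one of the pairs \eqref{rel}. Hence $D$ is the quotient of $B_m$ by the normal subgroup generated by the reflections in unlabelled walls and the products of the reflections in two orthogonal walls with equal labels. All these elements have order $2$.

Each $t_it_{i+1}$ is the image of a product of two commuting reflections. The elements $\alpha\beta t_1$ and $\alpha\beta t_8$ are the images of the products of the three commuting reflections at the corners $(0,0)$ and $(m,m)$. By Lemma \ref{embed}, the pre-image of $\Pi$ has index $4$ in $B_m$ and maps tamely onto $\Pi$. Now apply Proposition \ref{pp} and Lemma \ref{tame}.
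\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be the epimorphism of Theorem \ref{retract} and let $m \geq 7$. The group $\varphi^{-1}(B_m)$ has finite index at least $m^2$ in $\Gamma=O^+(n,1;\ZZ)$ and maps tamely onto $B_m$. By Theorem \ref{prism} and Lemma \ref{tame} it has a subgroup $\Lambda$ of finite index with $\Lambda/\Tor(\Lambda) \cong G$. The assertion follows from \eqref{armstrong}.
\end{proof}

\begin{thebibliography}{HKK78}

\bibitem[Arm68]{arm68} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[Bel16]{bel16} M. Belolipetsky, \emph{Arithmetic hyperbolic reflection groups}, Bull. Amer. Math. Soc. \textbf{53} (2016), 437--475.

\bibitem[BH99]{bh99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

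\bibitem[Bor87]{bor87} R. E. Borcherds, \emph{Automorphism groups of Lorentzian lattices}, J. Algebra \textbf{111} (1987), 133--153.

\bibitem[CS99]{cs99} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, third ed., Springer, 1999.

\bibitem[Ess96]{ess96} F. Esselmann, \emph{\"Uber die maximale Dimension von Lorentz-Gittern mit coendlicher Spiegelungsgruppe}, J. Number Theory \textbf{61} (1996), 103--144.

\bibitem[GZ26]{gz26} L. Guo and F. Zheng, \emph{Dimension bounds for finite-volume hyperbolic Coxeter polytopes}, arXiv:2611.01795.

\bibitem[HKK78]{hkk78} J. S. Hsia, Y. Kitaoka, and M. Kneser, \emph{Representations of positive definite quadratic forms}, J. Reine Angew. Math. \textbf{301} (1978), 132--141.

\bibitem[Kne57]{kne57} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem[Kne81]{kne81} M. Kneser, \emph{Erzeugung ganzzahliger orthogonaler Gruppen durch Spiegelungen}, Math. Ann. \textbf{255} (1981), 453--462.

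\bibitem[Mil76]{mil76} J. J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976), 235--247.

\bibitem[PP12]{pp12} D. Panov and A. Petrunin, \emph{Telescopic actions}, Geom. Funct. Anal. \textbf{22} (2012), 1814--1831; arXiv:1104.4814.

\bibitem[Pro87]{pro87} M. N. Prokhorov, \emph{The absence of discrete reflection groups with noncompact fundamental polyhedron of finite volume in Lobachevskii space of large dimension}, Math. USSR-Izv. \textbf{28} (1987), 401--411.

\bibitem[PV05]{pv05} L. Potyagailo and E. B. Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. \textbf{80} (2005), 63--73.

\bibitem[Ser73]{ser73} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem[Tur15]{tur15} I. Turkalj, \emph{Totally-reflective genera of integral lattices}, arXiv:1503.04428.

\bibitem[Vin72]{vin72} E. B. Vinberg, \emph{On groups of unit elements of certain quadratic forms}, Math. USSR-Sb. \textbf{16} (1972), 17--35.

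\end{thebibliography}

\end{document}
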